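\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Fl}{\mathcal Fl}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tR}{\widetilde R}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
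\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Tr}{\mathrm T}

\begin{document}
\setcounter{tocdepth}{1}
\title[Affine Springer fibers of arbitrary nil-elements]{Affine Springer fibers and the affine matrix ball construction for arbitrary nil-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the relative position of any two irreducible components of the affine Springer fiber of an arbitrary topologically nilpotent regular semisimple element in type $A$. The answer combines the affine matrix ball construction with the Hilbert function of a blow-up of the spectral curve. If every eigenvalue has valuation $1/l$ for an integer $l$, or at least $1$, then all relative positions lie in one two-sided Kazhdan--Lusztig cell, and we give their tabloids and weights. For other elements they can lie in several cells.
\end{abstract}
\maketitle
\tableofcontents

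\section{Introduction}

The cells of a Coxeter group were defined by Kazhdan and Lusztig \cite{KL79}. For the symmetric group they can be read from the Robinson--Schensted correspondence: the shape gives the two-sided cell, and the two tableaux give the right and the left cell. The correspondence also has a geometric meaning. By \cite{Sp}, the standard tableaux of shape $\la$ index the components of the Springer fiber of a nilpotent of type $\la$, and Steinberg \cite{St} proved that the correspondence computes the relative position of two components; see also \cite{vL}.

For affine permutations, tableaux are replaced by tabloids \cite{Shi}, and a weight is needed as well. The affine matrix ball construction of Chmutov, Pylyavskyy and Yudovina \cite{CPY} attaches an affine permutation $w(P,Q,\nu)$ to two tabloids $P,Q$ of shape $\la$ and an integer vector $\nu$ with one entry for each row. These permutations fill the two-sided cell $C_\la$. The effect of Knuth moves on this description was found in \cite{CLP}.

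The geometric counterpart is the affine Springer fiber $\Fl_\ga$ of a \emph{nil-element}, that is, a topologically nilpotent regular semisimple $\ga\in\mathfrak{gl}_n(\C((t)))$. A lattice $\Lambda$ coming from the centralizer acts on its components \cite{KL88}. Relative positions of components have been studied when $\ga$ is a generic lift of a nilpotent matrix. Lusztig \cite{L96} conjectured that they form an $S$-cell, and Finkelberg, Kazhdan and Varshavsky \cite{FKV} proved this for very general such $\ga$. The closest work to ours is that of Boixeda Alvarez, Ying and Yue \cite{BYY}. For a homogeneous generic lift of rectangular type they showed that the relative position map is given by the affine matrix ball construction, and they conjectured the same for generic lifts of every type. Boixeda Alvarez and Hoang \cite{BH} have since described fundamental domains for all generic lifts in type $A$ and counted their components. Generic lifts, however, make up only finitely many of the infinitely many root valuation strata. Outside these strata the number of components modulo $\Lambda$ is known from the work of Tsai \cite{Ts} and Kivinen--Tsai \cite{KT}, but we know of no computation of relative positions.

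In this paper we treat all nil-elements. Each $\ga$ has a type $\la$, read from its Newton polygon. We label the components of $\Fl_\ga$ as $C(P,a)$, where $P$ is a tabloid of shape $\la$ and $a\in\Lambda$. An affine permutation $w$ is determined by the numbers $d_w(i,j)=\#\{k\le j\mid w(k)>i\}$, and our main result, Theorem \ref{main}, gives the relative position $r$ of any two components:
\[
d_{r(C(P,a),C(Q,b))}(i,j)=\min_{D\in\Z^n}\Big\{d_{w(P,Q,D^\la)}(i,j)+h(b-a-\iota D)\Big\}.
\]
Here $D^\la=(D_{\la_1},D_{\la_2},\ldots)$. The homomorphism $\iota:\Z^n\to\Lambda$ and the function $h:\Lambda\to\Z$ are explicit invariants of a blow-up of the curve $\det(x-\ga)=0$. The formula has the following consequences.
\begin{enumerate}
\item The relative position map depends only on the equisingularity type of this curve together with the line $t=0$.
\item Suppose that every eigenvalue of $\ga$ has valuation $1/l$ for an integer $l$, or at least $1$. Then $r(C(P,a),C(Q,b))=w(P,Q,\nu(b-a))$, where $\nu$ is given by elementary divisors. The eigenvalues may be arbitrarily close to each other and arbitrarily ramified.
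\item For generic lifts one can take $\nu(a)=a$. This special case contains the theorem and the conjecture of \cite{BYY}.
\end{enumerate}
The hypothesis in (2) cannot be dropped: for the curve $x^7=t^5$ the relative positions meet more than one two-sided cell. We do not determine exactly which $\ga$ have this behavior.

Section 2 collects the combinatorics, and Section 3 introduces the affine Springer fibers and the blow-up. In Section 4 we prove a transversality result for ideals of $\C[[x,t]]$, which is the main new tool. In Section 5 we use it to describe the components by families of ideals that depend only on $\la$, and to separate the relative position into a universal term and the term $h$. The universal term is identified in Section 6 by means of one very general element. Section 7 contains the main theorem, its corollaries and two examples.

\section{Combinatorial preliminaries}

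\subsection{Cells and the Affine Matrix Ball Construction}
An \emph{affine permutation} is a bijection $w$ of $\Z$ with $w(k+n)=w(k)+n$; thus we work with the extended group. Fix a partition $\la$ of $n$ with $m$ parts. Let $m_l$ be the number of parts equal to $l$, let $\la^\Tr$ be the transpose, and put $n(\la)=\sum(k-1)\la_k$.

Let $\Sigma=\prod_lS_{m_l}$ act on $\Z^m$ by permuting the coordinates belonging to equal parts. Each orbit $\Sigma\nu$ has one element $\nu^\dom$ which is weakly increasing along equal parts; such vectors are \emph{dominant}. The $\Sigma$-fixed vectors are the $D^\la=(D_{\la_1},\ldots,D_{\la_m})$ with $D\in\Z^n$. We write $|\nu|=\sum\nu_k$ and $|\nu|_+=\sum\max(\nu_k,0)$.

A \emph{tabloid} $P\in T(\la)$ is a decomposition of $\Z/n$ into rows of sizes $\la_1,\ldots,\la_m$. We view row $k$ as a periodic subset $\{\cdots<P_{k,0}<P_{k,1}<\cdots\}$ of $\Z$, with $P_{k,0}\le0<P_{k,1}$. Define $s(P)\in\Z^m$ as follows. If $k$ is the first row of its length, then $s_k(P)=0$. If $\la_k=\la_{k+1}$, then $s_{k+1}(P)-s_k(P)$ is the least $c$ such that $P_{k+1,j+c}\ge P_{k,j}$ for all $j$.

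Cut $\{1,\ldots,n\}$ into consecutive intervals of lengths $\la^\Tr_1,\la^\Tr_2,\ldots$. These intervals and their translates by $n\Z$ are the \emph{blocks}. Let $T^\la$ be the tabloid whose row $k$ consists of the $k$-th entries of the blocks. Then $s(T^\la)=0$.

Let $\Phi:w\mapsto(P(w),Q(w),\rho(w))$ be the affine matrix ball construction and $\Psi$ the backward algorithm of \cite{CPY}. For $P,Q\in T(\la)$ and $\nu\in\Z^m$ put
\[
w(P,Q,\nu)=\Psi\big(P,Q,\nu+s(P)-s(Q)\big).
\]

\begin{Theorem}[\cite{L85,Shi,CPY,CLP}]\label{ambc}
We have $\Psi\circ\Phi=\mathrm{id}$ and
\[
\Phi(w(P,Q,\nu))=\big(P,Q,\nu^\dom+s(P)-s(Q)\big).
\]
The permutations $w(P,Q,\nu)$ of shape $\la$ form a two-sided cell $C_\la$. Fixing $P$ gives a right cell, and fixing $Q$ gives a left cell. A longest decreasing subsequence of an element of $C_\la$ has $m$ terms.
\end{Theorem}

\subsection{Knuth Moves and Rotations}
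For $n\ge3$, the \emph{left Knuth move} at $i$ rearranges the three values $w^{-1}(i),w^{-1}(i+1),w^{-1}(i+2)$, changing their pattern by $213\leftrightarrow231$ or $132\leftrightarrow312$. It is undefined for the other two patterns. The \emph{left rotations} add $\pm1$ to all values of $w$. We call both kinds of operation \emph{left moves}. Right moves are left moves applied to $w^{-1}$.

\begin{Theorem}[{\cite[\S3 and Theorem 8.6]{CLP}, \cite[\S2 and Lemma 3.1]{BYY}}]\label{moves}
Whether a given left move is defined at $w$ depends only on $P(w)$. The move fixes $Q(w)$, and the new tabloid $P$ and the increment of $\rho$ depend only on $P(w)$. Right moves fix $P$ and act in the same way on $Q$, with the opposite increments of $\rho$. Any two tabloids of the same shape are joined by a sequence of moves.
\end{Theorem}

\subsection{Permutations with Both Tabloids Equal to $T^\la$}
For $a\in\Z^m$, let $\pi_a$ be the permutation that preserves each row of $T^\la$ and moves every element of row $k$ forward by $a_k$ places in that row. Let $w_a$ be the longest element in the double coset of $\pi_a$ under the parabolic subgroup preserving the blocks. Thus $w_a$ and $w_a^{-1}$ decrease on each block. Elements of this kind are studied in \cite{Xi,KP}; we include the computation that we need.

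\begin{Lemma}\label{wa}
We have $w_a=w(T^\la,T^\la,a)$.
\end{Lemma}

\begin{proof}
We may assume that $a$ is dominant. We run the first step of $\Phi$, in the terminology of \cite[\S3]{CPY}. Number the blocks consecutively, so that each ball $(k,w_a(k))$ has block coordinates $(p,q)$. One ball is strictly northwest of another exactly when both of its block coordinates are smaller. Hence a channel has density $\la_1$ and lies along a diagonal $q=p+e$. The last block of a period only meets rows of length $\la_1$, so $e=a_k$ for such a row $k$. The southwest channel has $e=a_1$.

A step to the northwest lowers $\min(p,q-a_1)$, and from any ball one can reach this channel by a step that lowers it by exactly one. So the channel numbering is $\min(p,q-a_1)$. The zig-zag numbered $p$ starts in the first row of block $p$ and ends in the first column of block $p+a_1$. The back corner-posts therefore record the first row of $T^\la$ in both tabloids, with altitude $a_1$.

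Each outer corner-post takes its column from one ball of a zig-zag and its row from the next ball to the southwest. So the resulting partial permutation has one ball fewer in each position $(p,p+a_1)$ and as many as before in all other positions, and it and its inverse still decrease on blocks. It is the permutation built in the same way from rows $2,\ldots,m$. By induction, ignoring empty blocks, $\Phi(w_a)=(T^\la,T^\la,a)$.
\end{proof}

\section{Affine Springer fibers and their spectral curves}

\subsection{Lattices}\label{lattices}
Put $\cK=\C((t))$ and $A=\C[[x,t]]$. Let $\ga$ be a nil-element. Then $f=\det(x-\ga)\in A$ is reduced and $f\equiv x^n\pmod t$. Let $R=A/f$, let $\tR=\prod_k\C[[z_k]]$ be its normalization, with $t=z_k^{n_k}$ on branch $k$, and let $\delta=\dim\tR/R$. We identify $\cK^n$ with $V=R[1/t]$, so that $\ga$ is multiplication by $x$. The group $\Lambda=V^\times/\tR^\times$ is free abelian on the branches, and $a\in\Lambda$ is represented by $z^a=(z_k^{a_k})$.

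For $\C[[t]]$-lattices $L,L'\subset V$ put
\[
d(L,L')=\dim L/(L\cap L'),\qquad [L:L']=d(L,L')-d(L',L).
\]
The function $d$ satisfies the triangle inequality, and the index $[L:L']$ is additive. A \emph{flag} is a chain of lattices $L_i\supset L_{i+1}$ with one-dimensional quotients and $L_{i+n}=tL_i$. Two flags have \emph{relative position} $w$ if there is a topological basis $(e_k)_{k\in\Z}$, called \emph{adapted}, with
\[
e_{k+n}=te_k,\qquad L_i=\langle e_k\mid k>i\rangle,\qquad L'_j=\langle e_{w(k)}\mid k>j\rangle .
\]
Equivalently, $d(L_i,L'_j)=d_w(i,j)$ for all $i,j$. The affine Springer fiber $\Fl_\ga$ is the variety of flags of $R$-lattices. For irreducible components $C,C'$, we write $r(C,C')$ for the relative position at a general point of $C\times C'$. The connected group $\tR^\times$ preserves each component, so $\Lambda$ acts on $\Irr(\Fl_\ga)$.

By \cite{KL88,Be}, $\Fl_\ga$ has pure dimension $\delta$. Let $\mathrm{Gr}^\mu$ be the variety of $R$-lattices $L$ such that $x$ has Jordan type $\mu$ on $L/tL$. A finite Springer fiber of type $\mu$ has dimension $n(\mu)$, so
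\begin{equation}\label{dimgr}
\dim\mathrm{Gr}^\mu\le\delta-n(\mu).
\end{equation}

We use two classical facts about plane curves. First, $R$ is Gorenstein: $L\mapsto L^\vee=\{y\in V\mid yL\subset R\}$ is an involution on $R$-lattices which reverses inclusions and preserves colengths. In particular the conductor $\fc=\tR^\vee$ has colength $\delta$ in $R$. Second, with $z=(z_k)$, Dedekind's formula says that
\begin{equation}\label{ded}
t\fc=f_x\,z\tR .
\end{equation}
Since $f_t\,dt=-f_x\,dx$ on each branch, it follows that $f_t\in\fc$.

\begin{Lemma}\label{unit}
Let $L,L'$ be lattices, and let $u$ range over $\tR^\times$.
\begin{enumerate}
\item If $d(L,uL')$ is constant near $u=1$, then $\tR\cdot(L\cap L')\subset L+L'$.
\item For general $u$ we have $d(L,uL')=\min_M\{d(L,M)+d(M,L')\}$, where $M$ runs over the $\tR$-lattices.
\end{enumerate}
\end{Lemma}

\begin{proof}
Everything takes place between two fixed $\tR$-lattices, hence in finite dimension.

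(1) Let $y\in\tR$. The spaces $L\cap(1+sy)L'$ form a vector bundle near $s=0$. So any $e\in L\cap L'$ extends to $e_s=(1+sy)e'_s$ with $e_s\in L$ and $e'_s\in L'$. Differentiating at $s=0$ gives $ye\in L+L'$.

(2) The triangle inequality gives $\le$. The lattice $M=\tR\cdot(L\cap uL')$ takes finitely many values, so it is constant for general $u$. Apply (1) to $L\cap M$ and $uL'\cap M$, whose intersection is still $L\cap uL'$. We get $M=(L\cap M)+(uL'\cap M)$. Hence $(L\cap M)/(L\cap uL')\cong M/(M\cap uL')$, and this $M$ gives equality.
\end{proof}

\subsection{The Blow-up}\label{blowup}
Let $X\to\Spec A$ be obtained by $n$ successive blow-ups at the closed point of the strict transform of $t=0$. The exceptional curves form a chain $E=E_1\cup\cdots\cup E_n$, and $t/x^l$ is a coordinate on $E_l$. The order along $E_l$ is the monomial valuation with $v_l(x)=1$ and $v_l(t)=l$. Put $v(g)=(v_l(g))_l\in\Z^n$. For an ideal $J$, let $v(J)$ be the coordinatewise minimum, which is attained by a general element of $J$. For $D\in\Z^n$ write
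\[
\cO(-D)=\cO_X\big(-\textstyle\sum D_lE_l\big),\qquad I_D=H^0(X,\cO(-D))=\{g\in A\mid v(g)\ge D\}.
\]
We have $\omega_X=\cO(v(t))$ and $H^1(X,\cO_X)=H^1(X,\omega_X)=0$. The strict transform $\Gamma_g$ of the divisor of $g\ne0$ is finite over $\Spec A$, hence affine. It is the zero scheme of $g$ as a section of $\cO(-v(g))$. Since $H^1(X,\cO_X)=0$,
\begin{equation}\label{onto}
I_{v(g)}\longrightarrow H^0\big(\Gamma_g,\cO(-v(g))\big)\quad\text{is surjective.}
\end{equation}

The \emph{type} of $\ga$ is the partition $\la$ of $n$ defined by
\[
\la^\Tr_1+\cdots+\la^\Tr_l=v_l(f)\qquad(1\le l\le n).
\]
This is the minimal reduction type of \cite{Yun}, although we do not use that fact. Since $E_l^2=-2$ for $l<n$ and $E_n^2=-1$, we have $\Gamma_f\cdot E_l=m_l$. Put
\[
R'(D)=H^0(\Gamma_f,\cO(-D))\subset V,\qquad R'=R'(0).
\]
Define $\iota:\Z^n\to\Lambda$ by letting $(\iota D)_k$ be the intersection number of $\sum D_lE_l$ with branch $k$ of $\Gamma_f$. Then $R'(D)=z^{\iota D}uR'$ for some $u\in\tR^\times$, and $[R':R'(D)]=|D^\la|$. The curve $\Gamma_f$ misses the strict transform of $t=0$, so $tR'(D)=R'(D+v(t))$.

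The adjoint ideal $\fa=I_{v(f)-v(t)}$ depends only on $\la$. Adjunction on $X$ gives $(R')^\vee=R'(v(f)-v(t))$, and this equals $\fa/f$ because $H^1(X,\omega_X)=0$. Therefore
\begin{equation}\label{adj}
\fc\subset\fa/f,\qquad \dim R'/R=\dim A/\fa .
\end{equation}

For $a\in\Lambda$ let $h(a)=d(R',z^auR')$, with $u\in\tR^\times$ general. By Lemma \ref{unit}(2), $h$ is computed from the Hilbert function $H(e)=d(R',z^e\tR)$ of $\Gamma_f$:
\begin{equation}\label{h}
h(a)=\dim\tR/R'+\min_{e\in\Lambda}\big\{H(e)+H(e+a)-|e|\big\}.
\end{equation}
Since $R'\cap R'(D)$ contains $R'(\max(D,0))$, the triangle inequality gives
\begin{equation}\label{lip}
h(a+\iota D)\le h(a)+|D^\la|_+ .
\end{equation}

We call $\ga$ a \emph{generic lift} if $\Gamma_f$ is smooth and meets $E$ transversally at smooth points of $E$. These are the elements of the minimal root valuation strata \cite[\S2.2]{BH}, and they include the elements of \cite{BYY}. A generic lift has $m$ branches, which we number so that $n_k=\la_k$. For it,
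\[
R'=\tR,\qquad\delta=n(\la),\qquad\Lambda=\Z^m,\qquad\iota D=D^\la,\qquad h(a)=|a|_+ .
\]

\section{Transversality for families of ideals}

If $\cM$ is a finitely generated $\C[[x]]$-module of rank one whose torsion has type $\mu$, put $\beta(\cM)=\sum k\mu_k=|\mu|+n(\mu)$. This applies to $J/tJ$ for an ideal $J\subset A$ of finite colength. The torsion of $J/tJ$ is the kernel of the map to $A/t=\C[[x]]$, and is isomorphic to the kernel of $t$ on $A/J$. Hence the image of this map is $(x^{|\mu|})$.

\begin{Proposition}\label{trans}
Let $Y$ be an irreducible constructible set of ideals of colength $c$ in $A$. Suppose that the torsion of $J/tJ$ has constant type $\mu$ on $Y$, that $|\mu|\le n$, and that $\dim Y\ge c-\beta(J/tJ)$. Let $K$ be any ideal of finite colength. Then for general $J\in Y$ and $D=v(J\cap K)$,
\[
I_D=(J\cap I_D)+(K\cap I_D).
\]
\end{Proposition}

\begin{proof}
We may assume $c>0$. Shrink $Y$ so that $D$ is constant, and replace $K$ by $K\cap I_D$. We must show that $I_D\subset J+K$. Shrink $Y$ again so that $J+K$ and $J+I_D$ have constant colengths. It is then enough to treat one $J\in Y$.

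\emph{Step 1: a general curve in a general $J$ meets $E$ at general points.}
Let $\cP$ be the space of polynomials in $x,t$ of degree less than $N=c^2+2n$. The pairs $(J,g)$ with $J\in Y$ and $g\in J\cap\cP$ form a vector bundle over $Y$ of rank $\dim\cP-c$. Let $Z$ be a dense open subset on which $g$ is reduced, $g(x,0)$ has order $|\mu|$, and the $\delta$-invariant $\delta_0$ of $g$ takes its general value. Such a subset exists, and $\delta_0\le\binom c2$, because $x^c+t^c\in J$.

By Weierstrass preparation, \S\ref{lattices} applies to $R_0=A/g$, with $|\mu|$ in place of $n$. The element $g$ generates a complement to the torsion in $J/tJ$, so $J/g$ lies in the variety $\mathrm{Gr}^\mu$ of $R_0$. By \eqref{dimgr}, the fibers of $Z\to\cP$ have dimension at most $\delta_0-n(\mu)$. The closure $\cP_0$ of the image therefore satisfies
\begin{equation}\label{count}
\dim\cP_0\ge\dim Y+\dim\cP-c-\delta_0+n(\mu)\ge\dim\cP-\delta_0-|\mu|.
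\end{equation}

The reverse inequality comes from the classical tangent space argument for families of parametrized curves; compare the codimension formula in \cite{BKV}. Let $F$ be an algebraic closure of $\C(\cP_0)$, and let $g\in\cP\otimes F$ be the generic point of $\cP_0$. Parametrize its branches over $F$ by
\[
t=z_k^{n_k},\qquad x=x_k(z_k)=c_kz_k+\cdots .
\]
A $\C$-derivation $\partial$ of $F$, applied to coefficients, gives $\partial g=-g_x\,\partial x_k$ on branch $k$. By \eqref{ded}, $\partial g$ maps into $t\fc_0$, where $\fc_0$ is the conductor of $R_0$. This ideal has colength $\delta_0+|\mu|$. The ideal $zt\fc_0$ has colength at most $\delta_0+2|\mu|\le N$, so $\cP\otimes F$ maps onto $R_0/zt\fc_0$. Thus $\partial\mapsto\partial g$ embeds an $F$-space of dimension $\dim\cP_0$ into the preimage of $t\fc_0$ in $\cP\otimes F$, which has dimension $\dim\cP-\delta_0-|\mu|$.

Hence equality holds in \eqref{count}, and this embedding is bijective. It follows that the general fiber of $Z\to\cP_0$ has dimension exactly $\delta_0-n(\mu)$. It also follows that $\partial g$ takes every value in $t\fc_0/zt\fc_0$, so the tuple $(\partial c_k)_k$ is arbitrary. The $c_k$ are therefore algebraically independent over $\C$. Note that $n_k\le|\mu|\le n$. We conclude that for general $g\in\cP_0$, branch $k$ of $\Gamma_g$ meets $E_{n_k}$ transversally at the point $p_k$ with coordinate $c_k^{-n_k}$, and that $(p_k)$ is a general point of $\prod_kE_{n_k}$.

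\emph{Step 2: moving $J$ by units on this curve.}
Fix a general $g\in\cP_0$, and regard the elements of $K$ as sections of $\cO(-D)$. As the points $p_k$ are general, the following holds for every set $S$ of them and every $p_k\notin S$.
\begin{itemize}
\item[$(*)$] If some element of $K$ vanishes on $S$ but not on $E_{n_k}$, then some element of $K$ vanishes on $S$ but not at $p_k$.
\end{itemize}
By Step 1 and \eqref{dimgr}, the fiber of $Z$ over $g$ contains a nonempty open subset of $\mathrm{Gr}^\mu$. Choose $L=J/g$ in it, and let $\overline K$ be the image of $K$ in $R_0$. For $u\in\tR_0^\times$ near $1$, the lattice $uL$ again comes from an ideal in $Y$, so $d(\overline K,uL)$ is constant. Lemma \ref{unit}(1) gives
\[
M:=\tR_0\cdot(L\cap\overline K)\subset L+\overline K .
\]
Here $L\cap\overline K$ is the image of $J\cap K$, since $g\in J$.

Let $\mathcal L=H^0(\Gamma_g,\cO(-D))$, and let $S$ be the set of points $p_k$ at which all of $J\cap K$ vanishes. The curve $\Gamma_g$ is $\Spec\tR_0$, and $x$ is a uniformizer on each branch. So $\mathcal L/(M+x\mathcal L)$ is the sum of the fibers of $\cO(-D)$ at the points of $S$. Since $v(J\cap K)=D$, a general element of $J\cap K$ vanishes on $S$ but on no $E_l$. By $(*)$, applied to $S\setminus\{p\}$ for each $p\in S$, the ideal $K$ maps onto this sum of fibers. Nakayama's lemma over $\C[[x]]$ gives $\mathcal L=M+\overline K\subset L+\overline K$. As $I_D$ maps into $\mathcal L$, we obtain $I_D\subset J+K$.
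\end{proof}

The next lemma supplies the families to which we apply this. Its proof is the parameter count of \cite{Sp}.

\begin{Lemma}\label{chains}
Let $\cY$ be an irreducible $c$-dimensional variety of chains of ideals $J_0\supset\cdots\supset J_n$ with $\dim A/J_i=c+i$ and $J_n=tJ_0+(f)$. After shrinking $\cY$, for each $i$ the ideals $J_i$ form a family satisfying the hypotheses of Proposition \ref{trans}.
\end{Lemma}

\begin{proof}
Let $\cM$ have rank one and torsion type $\mu$. Write it as a sum of cyclic modules, indexed by $0$ for the free summand and by $k$ for the part $\mu_k$. Suppose that $\cM'$ has torsion type $\mu$ with a box removed from row $k$, where $k=0$ means that the type is unchanged. Then $k=\beta(\cM)-\beta(\cM')$. A submodule of colength one isomorphic to $\cM'$ is the kernel of a functional on the tops of the summands $0,\ldots,k$, so it depends on at most $k$ parameters. A submodule of length one with quotient $\cM'$ lies in the socle of the summands $1,\ldots,k$, so it depends on at most $k-1$ parameters.

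Shrink $\cY$ so that all modules $J_q/tJ_p$ with $p\le q$ have constant type. Given $J_i$, we recover the chain by dividing $J_i/tJ_i$ successively by the images of $tJ_{i-1},\ldots,tJ_0$, and then choosing the submodules $J_{i+1}/tJ_0,\ldots,J_n/tJ_0$. In total this takes at most $\beta(J_i/tJ_i)-i$ parameters. So the family of the $J_i$ has dimension at least $c+i-\beta(J_i/tJ_i)$. Finally, $|\mu|\le n$ because $f\in J_i$.
\end{proof}

\section{Components of affine Springer fibers of arbitrary nil-elements}

Let $\cH_c(\la)$ be the variety of chains of ideals $J_0\supset\cdots\supset J_n$ in $A$ such that
\[
\dim A/J_i=c+i,\qquad J_0\supset\fa,\qquad J_n=tJ_0+(x^n).
\]
Let $\mathcal I(\la)$ be the set of $c$-dimensional irreducible components of $\cH_c(\la)$, for all $c$. These objects depend only on $\la$.

Now let $\ga$ be any nil-element of type $\la$. Both $x^n$ and $(f-x^n)/t$ lie in $\fa$, so $J_n=tJ_0+(f)$. Hence the lattices $L_i=J_i/f$ define a point of $\Fl_\ga$. For $\cY\in\mathcal I(\la)$ and $a\in\Lambda$, let $C(\cY,a)$ be the closure of $z^a\tR^\times\cY$ in $\Fl_\ga$.

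\begin{Proposition}\label{comp}
The map $(\cY,a)\mapsto C(\cY,a)$ is a bijection $\mathcal I(\la)\times\Lambda\to\Irr(\Fl_\ga)$.
\end{Proposition}

\begin{proof}
Let $\Fl_c\subset\Fl_\ga$ be the locally closed set where $\tR L_0^\vee=\tR$ and $[R:L_0]=c$. The sets $z^a\Fl_c$ partition $\Fl_\ga$, so we have to find the $\delta$-dimensional components of each $\Fl_c$. Let $\cH_c\subset\Fl_c$ be the subset where $\fc\subset L_0\subset R$, and let $G=(\tR/t\fc)^\times$. Consider the pairs $(L_\bullet,u)\in\Fl_c\times G$ with $uL_0\subset R$. They form an open subset, dense in each fiber, of the vector bundle on $\Fl_c$ with fiber $L_0^\vee/t\fc$. This bundle has rank $\dim G-\delta+c$. On the other hand, $(L_\bullet,u)\mapsto(uL_\bullet,u)$ identifies the variety of pairs with $\cH_c\times G$. Hence $\dim\cH_c\le c$, and $\cY\mapsto G\cY$ matches the $c$-dimensional components of $\cH_c$ with the $\delta$-dimensional components of $\Fl_c$.

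By \eqref{adj}, $\cH_c(\la)$ is a closed subvariety of $\cH_c$. It remains to show that it contains every $c$-dimensional component $\cY$ of $\cH_c$. Write the points of $\cY$ as chains of ideals of $A$, and let $K\subset A$ be the preimage of $\fc$. Then $K\subset J_0$. By Lemma \ref{chains} and Proposition \ref{trans}, $I_{v(K)}\subset J_0$ at a general point of $\cY$, hence at every point. So it suffices to prove that $\fa\subset I_{v(K)}$.

For $l<\la_1$ we have $v_l(f)<n$, so the $v_l$-initial form of $f$ involves $t$. As $f_t\in K$,
\[
v_l(K)\le v_l(f_t)=v_l(f)-l\le v_l(\fa).
\]
Next, $x^k\in t\tR$ means that all eigenvalues of $\ga$ have valuation at least $1/k$. By the Newton polygon this means $v_k(f)=n$, that is, $k\ge\la_1$. So the kernel of the map $R/tR=\C[x]/x^n\to\tR/t\tR$ has dimension $n-\la_1$. By duality,
\[
\dim R/(\fc+tR)=\dim(\tR\cap t^{-1}R)/R=n-\la_1 .
\]
Thus $K$ contains an element congruent to $x^{n-\la_1}$ modulo $t$. For $l\ge\la_1$ this gives $v_l(K)\le n-\la_1\le v_{\la_1}(\fa)\le v_l(\fa)$.
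\end{proof}

\begin{Proposition}\label{sep}
For $\cY,\cY'\in\mathcal I(\la)$ and $i,j\in\Z$ there is a function $\psi:\Z^n\to\Z$ such that for every nil-element $\ga$ of type $\la$ and all $a,b\in\Lambda$,
\[
d_{r(C(\cY,a),C(\cY',b))}(i,j)=\min_{D\in\Z^n}\big\{\psi(D)+h(b-a-\iota D)\big\}.
\]
\end{Proposition}

\begin{proof}
For $0\le i<n$, let $\varphi_i(D)$ be the general value of $\dim J_i/(J_i\cap I_D)$ on $\cY$. Extend this to all $i$ by $\varphi_{i+n}(D+v(t))=\varphi_i(D)$. These numbers do not depend on $\ga$. Let $L_\bullet\in\cY$ be very general. We claim that for every $\tR$-lattice $M$,
\begin{equation}\label{one}
d(L_i,M)=\min_D\big\{\varphi_i(D)+d(R'(D),M)\big\}.
\end{equation}
We may assume $0\le i<n$. Let $K\subset A$ be the preimage of $R\cap M$, so that $d(L_i,M)=\dim J_i/(J_i\cap K)$. Put $\mathcal Q=R'(D)/(R'(D)\cap M)$. The kernel of $I_D\to\mathcal Q$ is $K\cap I_D$, which gives the inequality $\le$ in \eqref{one}.

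Take $D=v(J_i\cap K)$. Then $J_i\cap K\subset I_D$, so equality follows if $J_i\cap I_D$ maps onto $\mathcal Q$. Since $M$ is an $R'$-module, $\mathcal Q$ is a quotient sheaf of $\cO(-D)$ of finite length. Choose $g\in J_i\cap K$ with $v(g)=D$. It maps to zero in $\mathcal Q$, so $\mathcal Q$ is a quotient of $\cO(-D)|_{\Gamma_g}$. As $\Gamma_g$ is affine, \eqref{onto} shows that $I_D$ maps onto $\mathcal Q$. By Lemma \ref{chains} and Proposition \ref{trans}, so does $J_i\cap I_D$. This proves \eqref{one}.

Apply \eqref{one} to a very general $L'_\bullet\in\cY'$, with functions $\varphi'_j$, and subtract $[L'_j:M]$ from both sides. We obtain
\[
d(M,L'_j)=\min_D\big\{d(M,R'(D))+\varphi^*_j(D)\big\},\qquad\varphi^*_j(D)=\varphi'_j(D)-[L'_j:R'(D)].
\]
If $\cY'\subset\cH_{c'}(\la)$, then $[L'_j:R'(D)]=|D^\la|-c'-j-\dim A/\fa$ by \eqref{adj}. So $\varphi^*_j$ does not depend on $\ga$ either.

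The number to be computed is $d(z^aL_i,uz^bL'_j)$ for general $u\in\tR^\times$. By Lemma \ref{unit}(2) and the two formulas above, it equals
\[
\min_{D_1,D_2,M}\big\{\varphi_i(D_1)+d(z^aR'(D_1),M)+d(M,z^bR'(D_2))+\varphi^*_j(D_2)\big\}.
\]
By Lemma \ref{unit}(2) again, the minimum over $M$ of the two middle terms is $h(b-a-\iota(D_1-D_2))$. So we take $\psi(D)=\min_{D_1-D_2=D}\{\varphi_i(D_1)+\varphi^*_j(D_2)\}$. This minimum exists because every sum in the last display is nonnegative.
\end{proof}

\section{The case of a very general lift}

In this section we fix $\la$ and make one choice of $\ga$. Its characteristic polynomial is $f=x^n+\sum c_{pq}x^pt^q$, where the sum runs over all $p<n$ and $q$ with $p+lq\ge\la^\Tr_1+\cdots+\la^\Tr_l$ for all $l$, and the $c_{pq}$ are algebraically independent over $\Q$. The points of $\Gamma_f\cap E_l$ are the roots of a polynomial of degree $m_l$, read from an edge of the Newton polygon. Once these polynomials are made monic, their remaining coefficients are algebraically independent. Hence $\ga$ is a generic lift of type $\la$, and $x$ is a uniformizer on each branch. Moreover, every permutation of the branches in $\Sigma$ is induced by an automorphism of $\C$ that fixes all $c_{pq}$.

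We use Steinberg's idea of making the operator generic for the pair of flags, which is also the starting point of \cite{FKV}. For two flags in position $w$ with an adapted basis, let $\fn_w$ be the space of $\cK$-linear maps $\xi$ with $\xi L_i\subset L_{i+1}$ and $\xi L'_i\subset L'_{i+1}$ for all $i$. Its coordinates are the matrix entries from $e_p$ to $e_q$ with $1\le p\le n$, $p<q$ and $w^{-1}(p)<w^{-1}(q)$. Call a pair of points of $\Fl_\ga$ \emph{free} if in some adapted basis the coordinates of $\ga\in\fn_w$ are algebraically independent over $\Q$. Call a pair of components $(C,C')$ \emph{free} if free pairs are dense in $C\times C'$.

For $a\in\Z^m$, let $B_a$ be the set of all flags which refine the chain $(t,x^k)z^a\tR$, $0\le k\le\la_1$, with $L_0=z^a\tR$. The quotients of this chain have dimensions $\la^\Tr_k$ and are killed by $x$. So $B_a$ is a product of flag varieties of dimension $n(\la)=\delta$, and it is a component of $\Fl_\ga$. The basis of monomials in the $z_k$ shows that $r(B_a,B_b)=w_{b-a}$.

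\begin{Lemma}\label{base}
The pair $(B_a,B_b)$ is free.
\end{Lemma}

\begin{proof}
Put $w=w_{b-a}$, and take $\xi\in\fn_w$ with algebraically independent coordinates. In each of the two flags, consider the partial flag formed by the lattices indexed by the ends of the blocks. Since $w$ is longest in its double coset, $\fn_w$ consists of the operators that preserve both partial flags and kill their successive quotients.

Let $\mu$ be the Jordan type of $\xi$ on $L_0/tL_0$. The Smith form of $x-\xi$ modulo $t$ shows that $\det(x-\xi)\in\prod_k(x^{\mu_k},t)$. Hence
\[
v_l(\det(x-\xi))\ge\sum_k\min(\mu_k,l)=\dim L_0/(\xi^lL_0+tL_0)\ge\la^\Tr_1+\cdots+\la^\Tr_l .
\]
So $\det(x-\xi)$ has the same form as $f$. Its coefficients are algebraically independent, because a relation would hold on all of $\fn_w$, which contains a conjugate of $\ga$. Applying an automorphism of $\C$ to $\xi$, we may assume that $\det(x-\xi)=f$. Then $\xi$ is conjugate to $\ga$, and we obtain a free pair $(L_\bullet,L'_\bullet)$ of points of $\Fl_\ga$ in position $w$.

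The refinements of the partial flag of $L_\bullet$ form a subvariety of $\Fl_\ga$ of dimension $\delta$, hence a component. It is stable under $\tR^\times$, so the partial flag consists of $\tR$-lattices. The successive differences of their exponents form a matrix of zeros and ones with margins $\la$ and $\la^\Tr$, and there is only one such matrix. Thus $L_\bullet\in B_{a'}$ for some $a'$, and likewise $L'_\bullet\in B_{b'}$. Comparing double cosets gives $w_{b'-a'}=w$, so $b'-a'\in\Sigma(b-a)$ by Lemma \ref{wa}. After an automorphism of $\C$ fixing $f$ and a translation, we have $a'=a$ and $b'=b$.

Finally, change the adapted basis by any matrix with rational coefficients that preserves both partial flags. This acts on $\fn_w$ by a linear automorphism defined over $\Q$, so it gives another free pair. These pairs are dense in $B_a\times B_b$.
\end{proof}

\begin{Lemma}\label{step}
Let $(C,C')$ be free, and let a left move send $w=r(C,C')$ to $w^*$. There is a component $C^*$ such that $(C^*,C')$ is free and $r(C^*,C')=w^*$. It depends only on $C$ and the move, and its construction commutes with $\Lambda$. The same construction, applied to $C'$, realizes right moves.
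\end{Lemma}

\begin{proof}
For a rotation, shift the indices of the flags. For the Knuth move at $i$, take a free pair in position $w$ and put $U=L_{i-1}/L_{i+2}$. Rename $e_i,e_{i+1},e_{i+2}$ as $u_1,u_2,u_3$, in increasing order of $w^{-1}$. Let $\xi_{pq}$ be the matrix entry from $u_p$ to $u_q$. The spaces $\fn_w$ for the four patterns differ only in which of these entries occur:
\[
213:\ \xi_{13},\xi_{23};\qquad231:\ \xi_{23};\qquad132:\ \xi_{12},\xi_{13};\qquad312:\ \xi_{12}.
\]
So $\ga$ has rank one on $U$. Its stable flags in $U$ form two projective lines: on one, the one-dimensional subspace is the image, and on the other, the two-dimensional subspace is the kernel. The flag $L_\bullet$ lies only on the first line for $213$ and $312$, and only on the second for $231$ and $132$. By density, the same holds at a general point of $C$. Forgetting $L_i$ and $L_{i+1}$ maps a dense open subset of $C$ onto an irreducible set of dimension at least $\delta-1$. Over it, each family of lines sweeps out a dense subset of a component. One of these components is $C$, and we let $C^*$ be the other.

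It remains to find a dense set of flags on the other line that form free pairs with $L'_\bullet$ in position $w^*$. All the following substitutions are extended $\cK$-linearly, and they preserve $L'_\bullet$. The substitution $u_1\mapsto u_1+su_2$ defines a birational map $\mathbb A^1\times\fn_{231}\to\fn_{213}$ over $\Q$, with $s=\xi_{13}/\xi_{23}$. Likewise $u_2\mapsto u_2+su_3$ defines a birational map $\mathbb A^1\times\fn_{312}\to\fn_{132}$. If the pattern is $231$ or $312$, make this substitution with any $s$ transcendental over the field of the coordinates of $\ga$. If it is $213$ or $132$, apply the inverse map, and then substitute $u_1\mapsto u_1+qu_3$ with any $q\in\Q$. In each case, ordering the new basis by the new pattern gives the required flags.
\end{proof}

\begin{Proposition}\label{gen}
There are a bijection $T(\la)\to\mathcal I(\la)$, $P\mapsto\cY_P$, and vectors $D_P\in\Z^n$ such that, for the element $\ga$ of this section,
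\[
r\big(C(\cY_P,a+D_P^\la),C(\cY_Q,b+D_Q^\la)\big)=w(P,Q,b-a).
\]
\end{Proposition}

\begin{proof}
For each $P$, fix a sequence of moves from $T^\la$ to $P$, empty if $P=T^\la$. Let $\sigma_P$ be the total increment of $\rho$ along it. Lemma \ref{step} transports $B_a$ along this sequence to a component $B(P,a)=z^aB(P,0)$. By Lemmas \ref{wa}, \ref{base}, \ref{step} and Theorem \ref{moves},
\[
\Phi\big(r(B(P,a),B(Q,b))\big)=\big(P,Q,(b-a)^\dom+\sigma_P-\sigma_Q\big).
\]
Put $\kappa_P=\sigma_P-s(P)$. Take $a=b$ and one of the tabloids equal to $T^\la$. Theorem \ref{ambc} shows that both $\kappa_P$ and $-\kappa_P$ are dominant, so $\kappa_P$ is $\Sigma$-fixed. The components $B'(P,a)=B(P,a+\kappa_P)$ therefore satisfy
\[
r(B'(P,a),B'(Q,b))=w(P,Q,b-a).
\]
In particular, different tabloids give different $\Lambda$-orbits.

There are no other orbits, by the following argument from \cite[\S5]{KL88}; see also \cite{BH}. Filter $V$ by partial sums of the branches, and let $\mathbf U$ be the unipotent radical of the stabilizer of this filtration. Each flag is a $\mathbf U(\cK)$-translate of its associated graded flag. For a point of $\Fl_\ga$, the graded flag consists of $\tR$-lattices, since all branches are smooth. There are $|T(\la)|$ such flags modulo $\Lambda$. The map $u\mapsto u^{-1}\ga u-\ga$ is an isomorphism from $\mathbf U$ to its Lie algebra. So the points of $\Fl_\ga$ with a given graded flag form the image of a lattice in this Lie algebra, which is an irreducible set. Hence there are at most $|T(\la)|$ orbits of components.

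By Proposition \ref{comp}, $B'(P,a)=C(\cY_P,a+a_P)$ for a bijection $P\mapsto\cY_P$ and some $a_P\in\Z^m$. Thus $r(C(\cY_P,0),C(\cY_Q,e))=w(P,Q,e+a_P-a_Q)$. By Proposition \ref{sep}, with $h(e-\iota D)=|e-D^\la|_+$, this is a $\Sigma$-invariant function of $e$. Its value $w(P,Q,0)$ is attained only at $e=a_Q-a_P$, so this vector is $\Sigma$-fixed. Choose $D_P$ with $D_P^\la=a_P-a_{T^\la}$.
\end{proof}

\section{The main theorem}

We return to an arbitrary nil-element $\ga$ of type $\la$. With the data of Proposition \ref{gen}, which we fix once for each $\la$, put
\[
C(P,a)=C(\cY_P,a+\iota D_P).
\]

\begin{Theorem}\label{main}
Let $\ga\in\mathfrak{gl}_n(\cK)$ be any topologically nilpotent regular semisimple element, and let $\la$ be its type. The map $(P,a)\mapsto C(P,a)$ is a $\Lambda$-equivariant bijection $T(\la)\times\Lambda\to\Irr(\Fl_\ga)$. The relative position $w=r(C(P,a),C(Q,b))$ is given by
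\[
d_w(i,j)=\min_{D\in\Z^n}\Big\{d_{w(P,Q,D^\la)}(i,j)+h(b-a-\iota D)\Big\}\qquad(i,j\in\Z),
\]
where $\iota$ is defined in \S\ref{blowup} and $h$ is the function \eqref{h}.
\end{Theorem}

\begin{proof}
The bijection follows from Propositions \ref{comp} and \ref{gen}. Fix $P,Q,i,j$. Take the function $\psi$ of Proposition \ref{sep} for $\cY_P$ and $\cY_Q$, and replace $\psi(D)$ by $\psi(D+D_Q-D_P)$. Applying that proposition first to $\ga$ and then to the element of Section 6 gives
\begin{align}
d_w(i,j)&=\min_D\big\{\psi(D)+h(b-a-\iota D)\big\},\label{A}\\
d_{w(P,Q,\nu)}(i,j)&=\min_D\big\{\psi(D)+|\nu-D^\la|_+\big\}\qquad(\nu\in\Z^m).\label{B}
\end{align}
By \eqref{B}, the right side of the formula in the theorem equals
\[
\min_{D,D'}\big\{\psi(D)+|(D'-D)^\la|_++h(b-a-\iota D')\big\}.
\]
By \eqref{lip}, the minimum over $D'$ is attained at $D'=D$. What remains is \eqref{A}.
\end{proof}

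\begin{Corollary}
In the labels $C(P,a)$, the relative position map depends only on the equisingularity type of the curve $tf=0$, with the branch $t=0$ marked.
\end{Corollary}

\begin{proof}
This type determines $\la$, $\iota$ and the equisingularity types of the points of $\Gamma_f$. The latter determine the semigroups of values \cite{Wa}, hence the Hilbert function $H$, and hence $h$.
\end{proof}

Now suppose that every eigenvalue of $\ga$ has valuation $1/l$ for an integer $l$, or at least $1$. Equivalently, $\Gamma_f$ avoids the nodes of $E$. Then $R'=\prod_lR'_l$, where $R'_l$ comes from the branches that meet $E_l$. Along these branches $E_l$ has the equation $y_l=0$, where $y_1=t$ and $y_l=x$ for $l\ge2$. So $R'_l$ is free of rank $m_l$ over $\C[[y_l]]$. For $a\in\Lambda$, define a dominant vector $\nu(a)\in\Z^m$ as follows. Its entries in the rows of length $l$ are the exponents of the elementary divisors of the $\C[[y_l]]$-lattice $z^auR'_l$ relative to $R'_l$, for general $u\in\tR^\times$.

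\begin{Corollary}\label{integral}
Under this hypothesis,
\[
r(C(P,a),C(Q,b))=w(P,Q,\nu(b-a)).
\]
In particular, all relative positions lie in $C_\la$, and the $\Lambda$-orbits of the two components determine the right and the left cell.
\end{Corollary}

\begin{proof}
We have $R'(D)=\prod_ly_l^{D_l}R'_l$, so $h(a-\iota D)=|\nu(a)-D^\la|_+$. Compare \eqref{A} with \eqref{B}.
\end{proof}

For a generic lift, $\nu(a)=a^\dom$. Then $\theta(C(P,a))=P$ and
\[
\Theta(C(P,a),C(Q,b))=\big(P,Q,b-a+s(P)-s(Q)\big)
\]
define bijections from $\Irr(\Fl_\ga)/\Lambda$ to $T(\la)$ and from $\Irr(\Fl_\ga)\times_\Lambda\Irr(\Fl_\ga)$ to $T(\la)^2\times\Z^m$. They commute with both projections, and $r=\Psi\circ\Theta$. Passing to $SL_n$ amounts to keeping the pairs with $[L_0:L'_0]=0$, that is, the triples whose weight has sum zero. This is the statement proved for rectangles, and conjectured for all $\la$, in \cite{BYY}.

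Our first example shows how the weight changes when the eigenvalues come closer together.

\begin{Example}
Let $\ga=\mathrm{diag}(\ga_1,\ldots,\ga_n)$ with distinct $\ga_p\in t\C[[t]]$. Then $\la=(1^n)$, $\Lambda=\Z^n$ and $R'=\C[[t]][\ga/t]$. On $\bigwedge^kV$, the element $z^au$ acts as $\sum_{|S|=k}\big(\prod_{p\in S}t^{a_p}u_p\big)\mathrm{pr}_S$, where the $\mathrm{pr}_S$ are the coordinate projections. By the Vandermonde formula and Jacobi's formula for complementary minors, the least valuation of a matrix entry of $\mathrm{pr}_S$ on $\bigwedge^kR'$ is $-\sum_{p\in S,q\notin S}(\val(\ga_p-\ga_q)-1)$. There is no cancellation for general $u$, so
\[
\nu_1(a)+\cdots+\nu_k(a)=\min_{|S|=k}\Big\{\sum_{p\in S}a_p-\sum_{p\in S,\,q\notin S}\big(\val(\ga_p-\ga_q)-1\big)\Big\}.
\]
If all differences $\ga_p-\ga_q$ have valuation $e$, then $\nu_k(a)=a^\dom_k+(e-1)(2k-n-1)$.
\end{Example}

Our second example shows that the conclusion of Corollary \ref{integral} fails for arbitrary nil-elements, whatever labels are used.

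\begin{Example}
Let $f=x^7-t^5$, so that $t=z^7$, $x=z^5$, $\delta=12$ and $\la=(2,2,1,1,1)$. Here $R'=\C[[z^2,z^3]]$. The flags that refine $uR'\supset uxR'\supset utR'$ for some $u\in\tR^\times$ form an irreducible set of dimension $1+10+1=12$. Its closure is a component, and its relative position with itself has a decreasing subsequence of five terms.

Let $C$ be the closure of the $\tR^\times$-orbit of the flag $L_i=(t,x^i)R$, $0\le i\le7$. This orbit has dimension $\delta$, so $C$ is a component. Put $w=r(C,z^{-24}C)$. Let $N(p)$ be the number of elements less than $p$ in the semigroup generated by $5$ and $7$, which is symmetric with conductor $24$. Lemma \ref{unit}(2) gives
\[
d_w(0,7k)=\min_{p+q=7k}\{N(p)+N(q)\}.
\]
This is $0$ for $k\le0$, and it is $2,4,7,10,15,20,25,32$ for $k=1,\ldots,8$. The successive differences are $2,2,3,3,5,5,5,7$. On the other hand, $d_w(0,7k)=\sum_{p=1}^7\max(k+\varepsilon(p),0)$, where $\varepsilon(p)=\lceil w(p)/7\rceil-\lceil p/7\rceil$. So $\varepsilon$ takes exactly four values.

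The module $R/tR$ has a unique stable flag, so $w$ is increasing on $\{1,\ldots,7\}$. Hence $\varepsilon$ strictly decreases along any decreasing subsequence of $w$, and such a subsequence has at most four terms. By Theorem \ref{ambc}, $w\notin C_\la$, and the relative positions for this $\ga$ meet at least two two-sided cells.
\end{Example}

\begin{thebibliography}{99}
\bibitem{Be} R. Bezrukavnikov, \emph{The dimension of the fixed point set on affine flag manifolds}, Math. Res. Lett. 3 (1996), 185--189.
\bibitem{BH} P. Boixeda Alvarez and D. K. Hoang, \emph{Affine Springer fibers and Slodowy varieties}, arXiv:2611.15962.
\bibitem{BYY} P. Boixeda Alvarez, L. Ying and G. Yue, \emph{Affine Springer fibers and the affine matrix ball construction for rectangular type nilpotents}, arXiv:2007.14501.
\bibitem{BKV} A. Bouthier, D. Kazhdan and Y. Varshavsky, \emph{Perverse sheaves on infinite-dimensional stacks, and affine Springer theory}, arXiv:2003.01428.
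\bibitem{CLP} M. Chmutov, J. B. Lewis and P. Pylyavskyy, \emph{Monodromy in Kazhdan--Lusztig cells in affine type A}, arXiv:1706.00471.
\bibitem{CPY} M. Chmutov, P. Pylyavskyy and E. Yudovina, \emph{Matrix-ball construction of affine Robinson--Schensted correspondence}, Selecta Math. 24 (2018), 667--750.
\bibitem{FKV} M. Finkelberg, D. Kazhdan and Y. Varshavsky, \emph{Lusztig conjectures on $S$-cells in affine Weyl groups}, arXiv:2006.00451.
\bibitem{KL79} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.
\bibitem{KL88} D. Kazhdan and G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988), 129--168.
\bibitem{KP} D. Kim and P. Pylyavskyy, \emph{Asymptotic Hecke algebras and Lusztig--Vogan bijection via affine matrix-ball construction}, arXiv:1902.06668.
\bibitem{KT} O. Kivinen and C.-C. Tsai, \emph{Shalika germs for tamely ramified elements in $GL_n$}, arXiv:2209.02509.
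\bibitem{vL} M. van Leeuwen, \emph{Flag varieties and interpretations of Young tableau algorithms}, J. Algebra 224 (2000), 397--426.
\bibitem{L85} G. Lusztig, \emph{The two-sided cells of the affine Weyl group of type $\widetilde A_n$}, Math. Sci. Res. Inst. Publ. 4, Springer, 1985, 275--283.
\bibitem{L96} G. Lusztig, \emph{Affine Weyl groups and conjugacy classes in Weyl groups}, Transform. Groups 1 (1996), 83--97.
\bibitem{Shi} J.-Y. Shi, \emph{The Kazhdan--Lusztig cells in certain affine Weyl groups}, Lecture Notes in Math. 1179, Springer, 1986.
\bibitem{Sp} N. Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. 38 (1976), 452--456.
\bibitem{St} R. Steinberg, \emph{An occurrence of the Robinson--Schensted correspondence}, J. Algebra 113 (1988), 523--528.
\bibitem{Ts} C.-C. Tsai, \emph{Components of affine Springer fibers}, arXiv:1609.05176.
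\bibitem{Wa} R. Waldi, \emph{Wertehalbgruppe und Singularit\"at einer ebenen algebroiden Kurve}, Dissertation, Regensburg, 1972.
\bibitem{Xi} N. Xi, \emph{The based ring of two-sided cells of affine Weyl groups of type $\widetilde A_{n-1}$}, Mem. Amer. Math. Soc. 157 (2002).
\bibitem{Yun} Z. Yun, \emph{Minimal reduction type and the Kazhdan--Lusztig map}, Indag. Math. 32 (2021), 1240--1274.
\end{thebibliography}
\end{document}
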